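\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title[Bridges of conditioned L\'evy processes by gluing]
{Bridges of L\'evy processes conditioned to stay positive: a construction by gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{L\'evy processes, conditioning to stay positive, bridges, Vervaat transformation}

\begin{document}

\begin{abstract}
Uribe Bravo proved that a L\'evy process conditioned to stay positive has weakly
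continuous bridges between any two points of $[0,\infty)$, provided that its
characteristic functions are integrable and $0$ is regular for both half-lines.
We give a short proof. We run two outer pieces until exponential times and join
them by a killed L\'evy bridge. The resulting formula still makes sense when an
endpoint is $0$, and its integrand is bounded and continuous. It therefore gives
the bridges and a continuous, positive transition density on the whole closed
quadrant at once. The Durrett--Iglehart--Miller and Vervaat theorems for L\'evy
bridges follow from the same formula.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

Let $X$ be the coordinate process on the space of c\`adl\`ag paths, let $(\F_t)$
be its filtration, and put $\underline X_t=\inf_{s\le t}X_s$. We write $\p_x$ for
the law of a real L\'evy process issued from $x$. A hat marks the objects attached
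to the dual process, whose increments are those of $-X$. The following hypotheses
are in force throughout, and both pass to the dual.
\begin{itemize}
\item[(K)] The function $u\mapsto\E_0(\e^{\mathrm{i}uX_t})$ is integrable on $\R$
for every $t>0$.
\item[(R)] Started at $0$, the process almost surely enters both $(-\infty,0)$ and
$(0,\infty)$ immediately.
\end{itemize}
For $x\ge0$, let $\p^\uparrow_x$ be the law of the process conditioned to stay
positive, and let $\zeta$ be its lifetime, which may be finite. This law is defined
in Section~\ref{sec:cond} by means of a renewal function $h$. We set
$\lambda^\uparrow(\dd y)=h(y)\hat h(y)\,\dd y$ on $[0,\infty)$.

Our aim is a simple proof of the main result of Uribe Bravo
\cite[Theorem~1 and Lemma~3]{UB}, which we state with continuity in the length as
well.

\begin{theorem}\label{thm:main}
Assume \textup{(K)} and \textup{(R)}. For $t>0$ and $x,y\ge0$ there are a number
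$p^\uparrow_t(x,y)>0$ and a probability measure $\p^{\uparrow,t}_{x,y}$ on paths of
length $t$ from $x$ to $y$, with the following properties.
\begin{enumerate}
\item The function $p^\uparrow_t(x,y)$ is continuous, and the law
$\p^{\uparrow,t}_{x,y}$ is weakly continuous, in
$(t,x,y)\in(0,\infty)\times[0,\infty)^2$.
\item For every $x\ge0$ and every $\F_t$-measurable $F\ge0$,
\[
\E^\uparrow_x(F;\,t<\zeta)
=\int\p^{\uparrow,t}_{x,y}(F)\,p^\uparrow_t(x,y)\,\lambda^\uparrow(\dd y).
\]
\item If $0=t_0<\dots<t_n=t$, $x_0=x$ and $x_n=y$, then under
$\p^{\uparrow,t}_{x,y}$ the vector $(X_{t_1},\dots,X_{t_{n-1}})$ has density
$\prod_{i=1}^np^\uparrow_{t_i-t_{i-1}}(x_{i-1},x_i)/p^\uparrow_t(x,y)$ with respect
to $(\lambda^\uparrow)^{\otimes(n-1)}$. In particular, $p^\uparrow$ satisfies the
Chapman--Kolmogorov equations.
\end{enumerate}
\end{theorem}

By (1) and (2), $\p^{\uparrow,t}_{x,y}$ is the weak limit of
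$\p^\uparrow_x(\,\cdot\mid t<\zeta,\ |X_t-y|<\eps)$ as $\eps\to0$, also when $x=0$
or $y=0$.

The difficulty of the theorem lies at the boundary. In \cite{UB}, the density is
extended in turn to the two axes and to the corner, and the bridges then come from
a general theorem on Feller processes \cite{CUB11}, in the form indicated in the
note added in proof to \cite{UB}. The extension depends on the continuity at $x=0$
of $\E^\uparrow_x(1/h(X_s))$. Since $1/h$ is unbounded, this does not follow from
weak convergence; it is a separate result of Chaumont and Doney \cite{CD08}.
Chaumont and Ma\l ecki \cite{CM} follow the same route to weaken (R) in the
statements about densities, and Caravenna and Chaumont \cite{CC} use the densities
of \cite{UB} to define the limits of conditioned random walk bridges.

We construct the bridges directly, by the single formula \eqref{eq:glue}. The idea
is to cut the path at \emph{random} times near its two ends. A L\'evy process
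conditioned to stay positive until an exponential time has a limit as its starting
point tends to $0$, for an elementary reason: its post-minimum part does not depend
on the starting point (Lemma~\ref{lem:ends}). We take one such piece for the
process and one for its dual, and fill the gap with a killed L\'evy bridge. The
mass of the filling is bounded, so weak convergence of the outer pieces is all that
is needed. The axes and the corner require no separate treatment. We use neither
the general theorem on bridges nor the result on $1/h$, and the laws $\p^\uparrow_x$
enter only at the end, to identify what has been constructed.

Two ingredients adapt earlier ideas. The treatment of killed bridges in
Lemma~\ref{lem:killed} follows \cite{UB}, which builds on Hunt \cite{Hunt} and
Knight \cite{Knight}. Lemma~\ref{lem:ends} is an exponential-horizon version of the
argument by which Chaumont \cite{Ch96} and Chaumont and Doney \cite{CD05} let the
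starting point tend to $0$. Both lemmas are proved in full below. Our contribution
is the gluing formula that combines them.

Let $\p^t_{x,y}$ denote the bridge of the L\'evy process itself. As in \cite{UB},
Theorem~\ref{thm:main} has the following consequence.

\begin{corollary}\label{cor:DIM}
As $\eps\downarrow0$, the laws $\p^t_{0,0}(\,\cdot\mid\underline X_t>-\eps)$
converge weakly to $\p^{\uparrow,t}_{0,0}$.
\end{corollary}

For Brownian motion this is due to Durrett, Iglehart and Miller \cite{DIM}.
Chaumont and Uribe Bravo \cite{CUB15} approach this limit by random cyclic shifts;
in the setting of Theorem~\ref{thm:main}, it is the case $x=y\to0$.

At $x=y=0$, the gluing formula also gives the L\'evy version of Vervaat's theorem
\cite[Theorem~4]{UB}. Let $\rho$ be the time at which $X$ attains its minimum on
$[0,t]$.

\begin{theorem}\label{thm:vervaat}
Under $\p^t_{0,0}$, the path $V_s=X_{(\rho+s)\bmod t}-\underline X_t$,
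$0\le s\le t$, has law $\p^{\uparrow,t}_{0,0}$.
\end{theorem}

The Brownian case is in Vervaat \cite{Ver} and the stable case in Chaumont
\cite{Ch97}. Versions for excursion measures were given by Miermont \cite{Mier} and
Fourati \cite{Fou}.

Section~\ref{sec:levy} deals with L\'evy bridges, free and killed.
Section~\ref{sec:cond} recalls the definition of $\p^\uparrow_x$ and constructs the
outer pieces. Theorem~\ref{thm:main} and Corollary~\ref{cor:DIM} are proved in
Section~\ref{sec:glue}, and Theorem~\ref{thm:vervaat} in Section~\ref{sec:vervaat}.

\section{L\'evy processes and their bridges}\label{sec:levy}

Let $\D$ be the set of c\`adl\`ag paths $\omega:[0,|\omega|]\to\R$ of length
$|\omega|\in(0,\infty)$ which do not jump at their final time. We give it the
Skorohod metric
\[
d(\omega,\omega')=\inf_\psi\ \sup_{s\le|\omega|}\,
\max\bigl(|\psi(s)-s|,\ |\omega_s-\omega'_{\psi(s)}|\bigr),
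\]
where $\psi$ ranges over the increasing homeomorphisms from $[0,|\omega|]$ to
$[0,|\omega'|]$. Convergence in $\D$ means convergence of the lengths together with
$J_1$ convergence of the paths rescaled to $[0,1]$. We write $\underline\omega$ for
the infimum of $\omega$, and $\omega^*_s=\omega_{(|\omega|-s)-}$ for its time
reversal, with $\omega_{0-}=\omega_0$. The path $\omega\oplus\omega'$ is $\omega$
followed by the increments of $\omega'$. The endpoints, the infimum, reversal and
concatenation are continuous; for the last two, reverse or concatenate the time
changes $\psi$. We apply these operations to measures by taking images, of the
product measure in the case of $\oplus$, and we identify a path with its Dirac
mass.

We use three classical facts, valid under (K) and (R).
\begin{itemize}
\item[(a)] Under $\p_0$, the variable $X_t$ has a density $p_t(z)$ which is jointly
continuous, and bounded on $[\delta,\infty)\times\R$ for each $\delta>0$ (Fourier
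inversion). It is strictly positive everywhere (Sharpe \cite{Sharpe}).
\item[(b)] For each $t>0$, almost surely, exactly one time $\rho\in[0,t]$ satisfies
$X_\rho\wedge X_{\rho-}=\underline X_t$. It lies in $(0,t)$ and $X$ is continuous
there (Millar \cite{Millar}).
\item[(c)] For $t>0$ and $x,y\in\R$, there is a unique measure $W^t_{x,y}$ on the
paths in $\D$ of length $t$ from $x$ to $y$ such that
\begin{equation}\label{eq:ac}
W^t_{x,y}\big|_{\F_s}=p_{t-s}(y-X_s)\cdot\p_x\big|_{\F_s},\qquad 0<s<t
\end{equation}
(Kallenberg \cite{Kal}; Fitzsimmons, Pitman and Yor \cite[Proposition~1]{FPY}). Its
mass is $p_t(y-x)$, and $\p^t_{x,y}$ is its normalization.
\end{itemize}
Write $\p^t_x$ for the law of $X|_{[0,t]}$ under $\p_x$. The finite-dimensional
densities of $W^t_{x,y}$ are products of values of $p$, and comparing them gives
\begin{equation}\label{eq:W}
\p^t_x=\int W^t_{x,y}\,\dd y,\qquad
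W^{s+t}_{x,y}=\int W^s_{x,z}\oplus W^t_{z,y}\,\dd z,\qquad
(W^t_{x,y})^*=\hat W^t_{y,x}.
\end{equation}
For $0<s<t$, let $\theta_s\omega$ be the path that starts at $\omega_0$ and performs
the increments of $\omega$ on $[s,t]$, then those on $[0,s]$. By the second identity
and translation invariance, $\theta_s$ preserves $W^t_{x,y}$.

The next lemma is known \cite{Kal,CUB11}; we include its short proof.

\begin{lemma}\label{lem:free}
The measure $W^t_{x,y}$ is weakly continuous in $(t,x,y)$.
\end{lemma}

\begin{proof}
Rescale all paths to $[0,1]$. For $0<u<1$ and $F$ bounded and continuous on
$D[0,u]$, the integral of $F$ under the rescaled measure is
\[
\E_0\bigl[F(x+X_{tr},\,r\le u)\;p_{t-tu}(y-x-X_{tu})\bigr].
\]
This is continuous in $(t,x,y)$ by dominated convergence, since $X$ almost surely
does not jump at a given time. So along a convergent sequence of parameters the
restrictions to $[0,2/3]$ are tight, and by reversal so are the restrictions to
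$[1/3,1]$. Every time window shorter than $1/3$ lies in one of these two intervals,
so the usual criterion \cite[Theorem~12.4]{Bill} gives tightness on $[0,1]$. The
displayed formula and the terminal value identify the limit.
\end{proof}

For $x,y>0$, define the killed bridge and its mass by
\[
Q^t_{x,y}=\one_{\{\underline\omega>0\}}\cdot W^t_{x,y},\qquad q_t(x,y)=Q^t_{x,y}(1).
\]
Restricting \eqref{eq:W} to paths with positive infimum, we get
\begin{equation}\label{eq:Q}
\one_{\{\underline\omega>0\}}\cdot\p^t_x=\int_0^\infty Q^t_{x,y}\,\dd y,\qquad
Q^{s+t}_{x,y}=\int_0^\infty Q^s_{x,z}\oplus Q^t_{z,y}\,\dd z,\qquad
(Q^t_{x,y})^*=\hat Q^t_{y,x}.
\end{equation}

\begin{lemma}\label{lem:killed}
Under $\p_0$, the variable $\underline X_s$ has no atoms for any $s>0$. The measure
$Q^t_{x,y}$ is weakly continuous in $(t,x,y)\in(0,\infty)^3$, and
$0<q_t(x,y)\le p_t(y-x)$.
\end{lemma}

\begin{proof}
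If $\underline X_s=-x$, then by (b) the process enters $(-\infty,-x]$ before time
$s$. By the strong Markov property and (R), it then goes strictly below $-x$ at
once. So $\p_0(\underline X_s=-x)=0$.

A path of length $t$ with infimum $0$ and terminal value $y>0$ already has infimum
$0$ on $[0,s]$ for some rational $s<t$. By \eqref{eq:ac} and the first assertion,
such paths form a $W^t_{x,y}$-null set. Weak continuity now follows from
Lemma~\ref{lem:free}.

For positivity we may assume $y\ge x$, by reversal. Given a path $\omega$ from $x$
to $y$, choose a rational $s\in(0,t)$ with $\omega_s<\underline\omega+x$. Each value
of $\theta_s\omega$ has the form $x+\omega_u-\omega_s$ or $y+\omega_u-\omega_s$, so
its infimum is at least $x+\underline\omega-\omega_s>0$. Thus countably many events
$\{\underline{\theta_s\omega}>0\}$, each of measure $q_t(x,y)$, cover a set of
measure $p_t(y-x)>0$.
\end{proof}

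\section{L\'evy processes conditioned to stay positive}\label{sec:cond}

We recall the definition from \cite{CD05,CD08}. Let $h$ be the renewal function of
the descending ladder height process. It is finite and continuous on $[0,\infty)$
and positive on $(0,\infty)$. For $x>0$ and $\F_t$-measurable $F\ge0$,
\begin{equation}\label{eq:up}
\E^\uparrow_x(F;\,t<\zeta)=\frac1{h(x)}\,\E_x\bigl(F\,h(X_t);\,\underline X_t>0\bigr).
\end{equation}
The law $\p^\uparrow_0$ is the weak limit of $\p^\uparrow_x$ as $x\downarrow0$. Under
it, $X$ is a Feller process started at $0$, so it almost surely does not jump at a
given time. These facts will serve only to recognize the measures that we construct.

The construction itself uses conditioning up to an independent exponential time $T$
of mean $1$. Under $\p_0$, let $Y=X|_{[0,T]}$, let $\rho$ be the time of its
minimum, and put
\[
I=-\underline Y,\qquad B=(Y_{\rho+s}+I,\ s\le T-\rho),\qquad g(x)=\p_0(I<x).
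\]
For $x>0$, let $\mu_x$ be the law of $x+Y$ given $I<x$. By \eqref{eq:Q},
\begin{equation}\label{eq:mu}
g(x)\,\mu_x=\int_0^\infty\!\!\int_0^\infty\e^{-s}\,Q^s_{x,a}\,\dd a\,\dd s,
\end{equation}
and $g$ is positive and continuous on $(0,\infty)$ by Lemma~\ref{lem:killed}. Let
$\mu_0$ be the law of $B$. For every $x\ge0$, the paths under $\mu_x$ start at $x$
and end at a positive value; for $x=0$ this is (b). They are shorter than any given
$\delta>0$ with positive probability, by \eqref{eq:mu} if $x>0$ and because $|B|<T$
if $x=0$.

\begin{lemma}\label{lem:ends}
The law $\mu_x$ is weakly continuous in $x\in[0,\infty)$.
\end{lemma}

\begin{proof}
Continuity at $x>0$ holds because $I$ has no atoms. For $x\to0$ we use the strong
Markov property twice, in this form: if $\sigma$ is a stopping time, then given
$\F_\sigma$ and $\sigma<T$, the path
$Y^\sigma=(X_{\sigma+s}-X_\sigma,\ s\le T-\sigma)$ has the law of $Y$.

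First let $\sigma$ be the entrance time of $(-\infty,-x]$. Almost surely
$\{I\ge x\}=\{\sigma<T\}$, and on this event $Y$ and $Y^\sigma$ have the same
post-minimum part $B$. So $B$ is independent of $\{I\ge x\}$. Hence $B$ still has
law $\mu_0$ given $I<x$.

Next fix $\eps>0$, and let
\[
S=\eps\wedge\inf\{s:X_s\ge\eps\},\qquad\sigma=\inf\{s\ge S:X_s\le0\}.
\]
On $\{\rho\ge S,\ I<x\}$ we have $\underline X_S>-x$ and $\sigma\le\rho<T$. On this
event $Y^\sigma$ also has infimum greater than $-x$, because $X_\sigma\le0$.
Therefore $\p_0(\rho\ge S,\ I<x)\le\p_0(\underline X_S>-x)\,g(x)$, that is,
\[
\p_0(\rho\ge S\mid I<x)\le\p_0(\underline X_S>-x).
\]
The right side tends to $0$ with $x$, since $S>0$ and hence $\underline X_S<0$ almost
surely by (R).

Finally, on $\{\rho<S,\ I<x\}$ we have $d(B,x+Y)\le x+\eps$. Indeed, $\rho<\eps$, the
path $x+Y$ lies in $(0,x+\eps)$ up to time $\rho$, and afterwards it runs through
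$B+x-I$. So it suffices to stretch $[0,\eta]$ onto $[0,\rho+\eta]$, translate the
remaining times by $\rho$, and let $\eta\to0$. Thus, given $I<x$, the distance from
$x+Y$ to a path of law $\mu_0$ tends to $0$ in probability.
\end{proof}

\section{Bridges of L\'evy processes conditioned to stay positive}\label{sec:glue}

Fix $\delta>0$ and a continuous function $\phi$ on $[0,\infty)$ which is positive on
$[0,\delta)$, vanishes elsewhere, and satisfies $\int_0^\infty\e^{-s}\phi(s)\,\dd s=1$.
Put
\[
\nu_x(\dd\alpha)=\phi(|\alpha|)\,\mu_x(\dd\alpha),\qquad
\hat\nu_y(\dd\beta)=\phi(|\beta|)\,\hat\mu_y(\dd\beta).
\]
From now on $a$ and $b$ denote the terminal values of $\alpha$ and $\beta$. For
$t>3\delta$ and \emph{all} $x,y\ge0$, define a measure on paths of length $t$ from
$x$ to $y$ by
\begin{equation}\label{eq:glue}
N^t_{x,y}=\iint\nu_x(\dd\alpha)\,\hat\nu_y(\dd\beta)\;
\alpha\oplus Q^{\,t-|\alpha|-|\beta|}_{a,b}\oplus\beta^*.
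\end{equation}

\begin{proposition}\label{prop:glue}
The measure $N^t_{x,y}$ is finite and nonzero, and does not depend on $\delta$ or
$\phi$. It is weakly continuous in $(t,x,y)\in(0,\infty)\times[0,\infty)^2$, and
\begin{align}
N^t_{x,y}&=\frac{Q^t_{x,y}}{g(x)\hat g(y)}&&\text{for }x,y>0,\label{eq:int}\\
N^{s+t}_{x,y}&=\int_0^\infty N^s_{x,z}\oplus N^t_{z,y}\;g(z)\hat g(z)\,\dd z
&&\text{for }x,y\ge0.\label{eq:CK}
\end{align}
\end{proposition}

\begin{proof}
Let $F$ be bounded and continuous on $\D$. Then $N^t_{x,y}(F)$ is the integral against
$\mu_x\otimes\hat\mu_y$ of
\[
\phi(|\alpha|)\,\phi(|\beta|)\int F(\alpha\oplus\omega\oplus\beta^*)\,
Q^{\,t-|\alpha|-|\beta|}_{a,b}(\dd\omega).
\]
Wherever the weights are nonzero, the middle piece is longer than $\delta$. By (a) and
Lemma~\ref{lem:killed}, this function is therefore bounded, and it is continuous in
$(t,\alpha,\beta)$ on the open set $\{a>0,\ b>0\}$. That set carries every
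$\mu_x\otimes\hat\mu_y$, so Lemma~\ref{lem:ends} gives weak continuity for $t>3\delta$.
The mass is positive because $q>0$ and $\nu_x,\hat\nu_y$ are nonzero.

For $x,y>0$ and $t>\delta$, equations \eqref{eq:mu} and \eqref{eq:Q} give
\[
g(x)\int\nu_x(\dd\alpha)\;\alpha\oplus Q^{t-|\alpha|}_{a,y}
=\int_0^\delta\e^{-s}\phi(s)\int_0^\infty Q^s_{x,a}\oplus Q^{t-s}_{a,y}\,\dd a\,\dd s
=Q^t_{x,y}.
\]
Use this identity to integrate out $\alpha$ in \eqref{eq:glue}, or its reversed dual
version to integrate out $\beta$. For $z>0$ and $x,y\ge0$ we obtain
\begin{equation}\label{eq:half}
g(z)N^t_{z,y}=\int\hat\nu_y(\dd\beta)\;Q^{t-|\beta|}_{z,b}\oplus\beta^*,\qquad
\hat g(z)N^t_{x,z}=\int\nu_x(\dd\alpha)\;\alpha\oplus Q^{t-|\alpha|}_{a,z}.
\end{equation}
One more application of the identity gives \eqref{eq:int}. By \eqref{eq:int} and
continuity, $N^t_{x,y}$ does not depend on $\delta$ or $\phi$, so it is defined and
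continuous for all $t>0$. For \eqref{eq:CK}, take $3\delta<s\wedge t$, substitute
\eqref{eq:half} into the right side, and integrate over $z$ using \eqref{eq:Q}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $c(x)=g(x)/h(x)$ for $x>0$. Let $F$ be bounded and continuous on $D[0,t]$, and let
$f$ be continuous with compact support in $[0,\infty)$. By \eqref{eq:up}, \eqref{eq:Q}
and \eqref{eq:int}, for $x>0$,
\begin{equation}\label{eq:ident}
\E^\uparrow_x\bigl(F\,f(X_t);\,t<\zeta\bigr)
=c(x)\int_0^\infty N^t_{x,y}(F)\,f(y)\,h(y)\hat g(y)\,\dd y.
\end{equation}
Let $x\downarrow0$. The left side converges to its value at $x=0$, by the definition of
$\p^\uparrow_0$ and the absence of a jump at time $t$. The integral on the right does so
by Proposition~\ref{prop:glue}, and its limit is positive when $F=1$ and $f$ is
nonnegative and not identically zero. Hence $c(x)$ has a finite limit $c(0)$, and
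\eqref{eq:ident} holds at $x=0$ too. Moreover $c(0)>0$, for otherwise
$\p^\uparrow_0(t<\zeta)=0$ for every $t>0$. So $c$, and likewise $\hat c$, is continuous
and positive on $[0,\infty)$. Define
\[
\p^{\uparrow,t}_{x,y}=\frac{N^t_{x,y}}{N^t_{x,y}(1)},\qquad
p^\uparrow_t(x,y)=c(x)\,\hat c(y)\,N^t_{x,y}(1).
\]
Assertion (1) follows from Proposition~\ref{prop:glue}. Assertion (2) is
\eqref{eq:ident}, because $h\hat g\,\dd y=\hat c\,\dd\lambda^\uparrow$. Assertion (3)
follows by iterating \eqref{eq:CK}, because
$g\hat g\,\dd z=c\hat c\,\dd\lambda^\uparrow$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:DIM}]
By \eqref{eq:int}, the conditional law in question is that of $X-\eps$ under
$\p^{\uparrow,t}_{\eps,\eps}$. Apply Theorem~\ref{thm:main}(1).
\end{proof}

\section{Vervaat's theorem for L\'evy bridges}\label{sec:vervaat}

Here we use one more classical fact: the pre-minimum and post-minimum parts of $Y$ are
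independent (Greenwood and Pitman \cite{GP}; see \cite[Lemma~VI.6]{Bertoin}). By time
reversal, $\hat B=(I+Y|_{[0,\rho]})^*$ has law $\hat\mu_0$. So the pair $(B,\hat B)$ has
law $\mu_0\otimes\hat\mu_0$, and both outer pieces of $N^t_{0,0}$ can be cut from the
single path $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:vervaat}]
Under $W^t_{0,0}$ the infimum is negative, by (R) and \eqref{eq:ac}. It is therefore the
infimum over $[0,s]$ for all $s$ close to $t$, and so (b) holds under $W^t_{0,0}$ as
well. The shift $\theta_s$ preserves this measure, leaves $V$ unchanged and replaces
$\rho$ by $(\rho-s)\bmod t$. Averaging over $s$ shows that, under $\p^t_{0,0}$, the time
$\rho$ is uniform on $(0,t)$ and independent of $V$, as in \cite{Knight}.

Now take $(\alpha,\beta)=(B,\hat B)$ in \eqref{eq:glue}. Lowered by $I$, the middle piece
is a path $\omega$ distributed according to $W^{t-T}_{Y_T,0}$, restricted to
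$\{\underline\omega>\underline Y\}$. The restriction says that the loop $Y\oplus\omega$
attains its minimum before time $T$. In that case $B\oplus\omega\oplus\hat B^*$ is the
Vervaat transform of the loop. Given $T=s<t$, the unrestricted loop is distributed
according to $W^t_{0,0}$, by \eqref{eq:W}. Hence, for measurable $F\ge0$,
\begin{align*}
N^t_{0,0}(F)
&=\int_0^t\e^{-s}\,W^t_{0,0}\bigl(F(V)\,\phi(\rho)\,\phi(s-\rho);\ \rho<s\bigr)\,\dd s\\
&=W^t_{0,0}\bigl(F(V)\,\e^{-\rho}\phi(\rho)\bigr)
=\frac1t\,W^t_{0,0}\bigl(F(V)\bigr).
\end{align*}
Normalizing both sides finishes the proof.
\end{proof}

\begin{remark}
Taking $F=1$ shows that $q_t(x,y)\sim g(x)\hat g(y)\,p_t(0)/t$ as $x,y\to0$; compare
\cite[Proposition~1]{CM}. The Denisov decomposition of the bridge
\cite[Theorem~3]{UB} also follows. Under $\p^t_{0,0}$ and given $\rho=s$, the path $V$
has law $\p^{\uparrow,t}_{0,0}$ and $V_{t-s}=-\underline X_t$. Split $V$ at time $t-s$ by
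\eqref{eq:CK}, and note that $(N^s_{y,0})^*=\hat N^s_{0,y}$ by \eqref{eq:glue}. Given
also $-\underline X_t=y$, the reversed pre-minimum part and the post-minimum part, both
measured from the minimum, thus have joint law
$\hat\p^{\uparrow,s}_{0,y}\otimes\p^{\uparrow,t-s}_{0,y}$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Bertoin} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{Bill} P. Billingsley, \emph{Convergence of Probability Measures}, 2nd ed.,
Wiley, 1999.

\bibitem{CC} F. Caravenna and L. Chaumont, An invariance principle for random walk
bridges conditioned to stay positive, \emph{Electron. J. Probab.} \textbf{18} (2013),
no.~60.

\bibitem{Ch96} L. Chaumont, Conditionings and path decompositions for L\'evy processes,
\emph{Stochastic Process. Appl.} \textbf{64} (1996), 39--54.

\bibitem{Ch97} L. Chaumont, Excursion normalis\'ee, m\'eandre et pont pour les processus
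de L\'evy stables, \emph{Bull. Sci. Math.} \textbf{121} (1997), 377--403.

\bibitem{CD05} L. Chaumont and R. A. Doney, On L\'evy processes conditioned to stay
positive, \emph{Electron. J. Probab.} \textbf{10} (2005), 948--961.

\bibitem{CD08} L. Chaumont and R. A. Doney, Corrections to ``On L\'evy processes
conditioned to stay positive'', \emph{Electron. J. Probab.} \textbf{13} (2008), 1--4.

\bibitem{CM} L. Chaumont and J. Ma\l ecki, On the asymptotic behavior of the density of
the supremum of L\'evy processes, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}
\textbf{52} (2016), 1178--1195; arXiv:1310.1587.

\bibitem{CUB11} L. Chaumont and G. Uribe Bravo, Markovian bridges: weak continuity and
pathwise constructions, \emph{Ann. Probab.} \textbf{39} (2011), 609--647.

\bibitem{CUB15} L. Chaumont and G. Uribe Bravo, Shifting processes with cyclically
exchangeable increments at random, in \emph{XI Symposium on Probability and Stochastic
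Processes}, Birkh\"auser, 2015; arXiv:1405.1335.

\bibitem{DIM} R. T. Durrett, D. L. Iglehart and D. R. Miller, Weak convergence to
Brownian meander and Brownian excursion, \emph{Ann. Probab.} \textbf{5} (1977), 117--129.

\bibitem{FPY} P. Fitzsimmons, J. Pitman and M. Yor, Markovian bridges: construction, Palm
interpretation, and splicing, in \emph{Seminar on Stochastic Processes, 1992},
Birkh\"auser, 1993, 101--134.

\bibitem{Fou} S. Fourati, Vervaat et L\'evy, \emph{Ann. Inst. H. Poincar\'e Probab.
Statist.} \textbf{41} (2005), 461--478.

\bibitem{GP} P. Greenwood and J. Pitman, Fluctuation identities for L\'evy processes and
splitting at the maximum, \emph{Adv. in Appl. Probab.} \textbf{12} (1980), 893--902.

\bibitem{Hunt} G. A. Hunt, Some theorems concerning Brownian motion, \emph{Trans. Amer.
Math. Soc.} \textbf{81} (1956), 294--319.

\bibitem{Kal} O. Kallenberg, Splitting at backward times in regenerative sets,
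\emph{Ann. Probab.} \textbf{9} (1981), 781--799.

\bibitem{Knight} F. B. Knight, The uniform law for exchangeable and L\'evy process
bridges, \emph{Ast\'erisque} \textbf{236} (1996), 171--188.

\bibitem{Mier} G. Miermont, Ordered additive coalescent and fragmentations associated to
L\'evy processes with no positive jumps, \emph{Electron. J. Probab.} \textbf{6} (2001),
no.~14.

\bibitem{Millar} P. W. Millar, Zero-one laws and the minimum of a Markov process,
\emph{Trans. Amer. Math. Soc.} \textbf{226} (1977), 365--391.

\bibitem{Sharpe} M. Sharpe, Zeroes of infinitely divisible densities, \emph{Ann. Math.
Statist.} \textbf{40} (1969), 1503--1505.

\bibitem{UB} G. Uribe Bravo, Bridges of L\'evy processes conditioned to stay positive,
\emph{Bernoulli} \textbf{20} (2014), 190--206; arXiv:1101.4184.

\bibitem{Ver} W. Vervaat, A relation between Brownian bridge and Brownian excursion,
\emph{Ann. Probab.} \textbf{7} (1979), 143--149.

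\end{thebibliography}

\end{document}
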